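\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\title{Triangles in $C_{2k+1}$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\vspace{-3em}
\begin{abstract}
For every $k\ge3$ we prove that
\(
 \ex(n,K_3,C_{2k+1})\le\bigl((k-1)k^{(k-1)/(2k)}2^{-2-1/k}+o(1)\bigr)n^{1+1/k}.
\)
For odd $k$, this is exactly the number of triangles that the construction of
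Gy\H{o}ri and Li produces from a bipartite graph meeting the Moore bound. We
also show that the bound can be attained only by that construction. Thus, for
odd $k$, lowering the constant is equivalent to improving the bipartite Moore
bound. The proof uses a sparse removal lemma and a description of the shortest
paths between typical pairs of vertices.
\end{abstract}

\section{Introduction}
Write $\ex(n,K_3,C_{2k+1})$ for the largest number of triangles in a simple
graph on $n$ vertices that has no cycle of length $2k+1$. Bollob\'as and
Gy\H{o}ri \cite{BG} found its order of magnitude for $k=2$. Gao, He and Yang
\cite{GHY} recently proved that
$\ex(n,K_3,C_5)=(1/(3\sqrt3)+o(1))n^{3/2}$; see \cite{CGZZ} for the related
problem on triple systems. We study all longer odd cycles.

Gy\H{o}ri and Li \cite{GL} gave the following construction. Let $F$ be a
bipartite graph with parts of sizes $a$ and $b$ and girth greater than $2k$.
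Replace each vertex in the part of size $b$ by a copy of $K_k$, completely
joined to the old neighbors of that vertex. We call the result a
\emph{Gy\H{o}ri--Li graph}. It has $a+kb$ vertices and
$\binom k2e(F)+\binom k3b$ triangles. A cycle of length at most $2k+1$ in it
lies within one clique and its neighbors, and so has length at most $2k$.
For odd $k$, the bipartite Moore bound of Hoory \cite{Hoory} gives
\begin{equation}\label{eq:moore}
 e(F)\le(ab)^{(k+1)/(2k)}+O(a+b).
\end{equation}
Subject to $a+kb=n$, the main term is largest when $a=kb$. If
\eqref{eq:moore} is asymptotically attained at this ratio, the construction has
$(c_k+o(1))n^{1+1/k}$ triangles, where
\[
 c_k=\frac{k-1}{2}\,k^{(k-1)/(2k)}\,2^{-1-1/k}.
\]

The known upper bounds compare the triangle count with $\ex(n,C_{2k})$ and lose
a constant factor in doing so. Following \cite{GL} and F\"uredi and \"Ozkahya
\cite{FO}, Alon and Shikhelman \cite{AS} proved
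$\ex(n,K_3,C_{2k+1})\le\frac{16}3(k-1)\ex(\lceil n/2\rceil,C_{2k})$. With the
hexagon bound of F\"uredi, Naor and Verstra\"ete \cite{FNV}, this gives the
constant $2.66$ for $C_7$. With the bound of He \cite{He}, it gives a constant
of order $k^{3/2}\sqrt{\log k}$ in general. We reach the constant $c_k$ itself.

\begin{theorem}\label{thm:main}
For every fixed $k\ge3$,
\(
 \ex(n,K_3,C_{2k+1})\le(c_k+o(1))n^{1+1/k}.
\)
\end{theorem}

Our second theorem identifies the graphs that could attain this bound.

\begin{theorem}\label{thm:equality}
Let $k\ge3$ be odd. Suppose that, for infinitely many $n$, the graph $G_n$ is
$C_{2k+1}$-free and has $n$ vertices and $(c_k+o(1))n^{1+1/k}$ triangles. Then
$G_n$ contains a Gy\H{o}ri--Li graph with $(c_k+o(1))n^{1+1/k}$ triangles.
Consequently,
\[
 \limsup_{n\to\infty}\frac{\ex(n,K_3,C_{2k+1})}{n^{1+1/k}}=c_k
\]
if and only if there are bipartite graphs of girth greater than $2k$ with parts
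of sizes $b\to\infty$ and $a=(k+o(1))b$ and with
$(1+o(1))(ab)^{(k+1)/(2k)}$ edges.
\end{theorem}

It is not known whether such bipartite graphs exist, so we do not determine the
asymptotics for any $k\ge3$. Generalized quadrangles and hexagons \cite{Benson}
attain \eqref{eq:moore} with $a=b$ for $k=3,5$. Together with
Theorem~\ref{thm:main}, they show that for large $n$
\[
 0.472<\frac{\ex(n,K_3,C_7)}{n^{4/3}}<0.573,\qquad
 1.164<\frac{\ex(n,K_3,C_{11})}{n^{6/5}}<1.658.
\]
For even $k$ the Moore bound has a different form, and we do not claim that
$c_k$ is sharp. In that case a graph meeting the Moore bound with $a=kb$ would
give the constant $k^{-1/(2k)}c_k$.

\paragraph{Overview of the proof.}
As in \cite{GHY}, we use a removal lemma to single out a \emph{base} in almost
every triangle, and count paths formed by the other edges, the \emph{spokes}.
For pentagons the triangles form edge-disjoint books. For longer cycles they
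need not, and the main task is to control the number of shortest paths between
two vertices. We show that for a typical pair at distance at most $k$, these
paths differ only in the choice of certain isolated vertices along the path,
with at most $k$ choices for each. A random walk in the style of Alon, Hoory and
Linial \cite{AHL} then bounds the number of spokes. Here we also use the
observation of Erd\H{o}s and Simonovits \cite{ES} that forbidding $C_{2k+1}$
separates the $k$th neighborhoods of adjacent vertices.

\paragraph{Organization and notation.}
Section~\ref{sec:framework} states three lemmas and derives both theorems from
them. The lemmas are proved in Sections~\ref{sec:removal}, \ref{sec:generic} and
\ref{sec:paths}. The integer $k\ge3$ is fixed throughout. Asymptotic statements
concern sequences of graphs with $n\to\infty$, and we pass to subsequences
freely. Implied constants may depend on all fixed parameters, except that those
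in $O_k(\cdot)$ depend only on $k$.

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:equality}}
\label{sec:framework}

\subsection{Reduction to spoke systems}\label{sec:reduction}
Let $G$ be a $C_{2k+1}$-free graph with $n$ vertices and $T$ triangles, and fix
$\epsilon>0$. Delete the edges that lie in no triangle. We shall discard at most
$(3\epsilon+o(1))n^{1+1/k}$ triangles.

Erd\H{o}s and Gallai \cite{EG} proved that a graph on $d$ vertices containing no
path with $j$ edges has at most $(j-1)d/2$ edges. No neighborhood in $G$
contains a path with $2k-1$ edges, so
\begin{equation}\label{eq:link}
 \text{any $d$ neighbors of a vertex span at most $kd$ edges.}
\end{equation}
For $R\subseteq V(G)$, let $G_R$ consist of the edges whose ends lie outside $R$
and have a common neighbor in $R$. This graph is $C_{2k}$-free. If $R$ is
uniformly random, each edge belongs to $G_R$ with probability at least $1/8$.
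By the Bondy--Simonovits theorem \cite{BS}, any $s$ vertices of $G$ therefore
span $O_k(s^{1+1/k})$ edges. In particular, $T=O_k(n^{1+1/k})$.

Let $C$ be a large constant and put $\Delta=Cn^{1/k}$. The vertices of degree
greater than $\Delta$ lie in a set $S$ of size $s=O_k(n/C)$. Cover $V(G)$ by
$\lceil n/s\rceil$ sets of size $s$ and apply the last bound to the union of
each with $S$. This shows that $O_k(C^{-1/k}n^{1+1/k})$ edges meet $S$. By
\eqref{eq:link}, for large $C$ we lose at most $\epsilon n^{1+1/k}$ triangles by
deleting them. From now on $G$ has maximum degree at most $\Delta$.

\begin{lemma}\label{lem:removal}
Fix $C$. Every $n$-vertex $C_{2k+1}$-free graph with maximum degree at most
$Cn^{1/k}$ has a set of $o(n^{1+1/k})$ edges that meets all its triangles.
\end{lemma}

Let $E_0$ be such a set. For a large constant $L$, let $E_1$ consist of $E_0$
and all edges in at least $L$ triangles. Then $|E_1|\le|E_0|+3T/L$. Discard the
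triangles with at least two edges in $E_1$. By \eqref{eq:link}, applied at the
common end of two such edges, there are at most $2k|E_1|$ of them. Discard also
the triangles containing an edge of $E_0$ that lies in at most $2k$ triangles.
For large $L$, the total loss in this step is at most
$(\epsilon+o(1))n^{1+1/k}$.

Each triangle in the remaining family $\cT$ has exactly one edge in $E_0$. Using
the terms of \cite{GHY}, we call this edge its \emph{base}, the opposite vertex
its \emph{page}, and the other two edges its \emph{spokes}. The family has the
following properties.
\begin{enumerate}
\item[(S1)] There are $o(n\Delta)$ bases. The ends of each have at least $2k+1$
common neighbors in $G$.
\item[(S2)] No spoke is a base, and every spoke lies in fewer than $L$ triangles
of $G$.
\end{enumerate}
We call a family satisfying (S1) and (S2) a \emph{spoke system}. Every subfamily
is again a spoke system. Write $s\to p$, and call $(s,p)$ an \emph{arc}, if $sp$
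is a spoke of a triangle in $\cT$ with page $p$.

\begin{lemma}\label{lem:orientation}
In a spoke system, only $o(n\Delta)$ spokes $sp$ satisfy both $s\to p$ and
$p\to s$.
\end{lemma}

Discard the $o(n\Delta)$ triangles containing these spokes. Let $H$ denote the
graph formed by the spokes of the current family. While some vertex has positive
degree less than $\epsilon n^{1/k}/L$ in $H$, discard all triangles through it.
By (S2) this loses at most $\epsilon n^{1+1/k}$ triangles in total. The final
family also satisfies the following.
\begin{enumerate}
\item[(S3)] Every spoke has exactly one orientation, and all nonzero degrees in
$H$ are $\Omega(\Delta)$.
\end{enumerate}

For a vertex $p$, let $\Lambda_p$ be the graph formed by the bases of the
triangles with page $p$. Its vertices are the $s$ with $s\to p$. A path with $k$
edges in $\Lambda_p$ would form a $(k+2)$-cycle together with $p$. By (S1), we
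could subdivide $k-1$ of its bases by new vertices to obtain $C_{2k+1}$. Hence
the Erd\H{o}s--Gallai theorem gives
\begin{equation}\label{eq:count}
 T-(3\epsilon+o(1))n^{1+1/k}\le|\cT|=\sum_pe(\Lambda_p)\le\frac{k-1}2\,e(H).
\end{equation}

\subsection{The main lemma}
Let $\Gamma$ be the graph formed by all spokes and bases. Distances and
\emph{geodesics}, that is, shortest paths, are taken in $\Gamma$. The middle
vertex of a walk $p,s,p'$ is a \emph{source} if $s\to p$ and $s\to p'$.

\begin{lemma}\label{lem:paths}
In a spoke system satisfying \textup{(S3)}, one can declare some pairs of
vertices at distance at most $k$ to be \emph{good} so that the following hold.
Here a \emph{good path} is any geodesic between a good pair.
\begin{enumerate}
\item[(i)] For $1\le\ell\le k$, all but $o(n\Delta^\ell)$ walks of length $\ell$
in $\Gamma$ are good paths. Good paths lie in $H$, and their subpaths are good.
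\item[(ii)] If a good pair at distance two has more than one midpoint, then it
has at most $k$. They are all sources, and they have at least $2k$ common
neighbors in $H$.
\item[(iii)] A good pair at distance at least three is not joined by two
internally disjoint geodesics.
\end{enumerate}
\end{lemma}

For a good path $p,s,p'$, let $m(p,s,p')$ be the number of midpoints of $p$ and
$p'$. Put $m=1$ for all other walks of length two. Let $\mu(u,v)$ be the number
of geodesics between $u$ and $v$. In case (iii), Menger's theorem, applied to
the geodesics directed from one end to the other, shows that they all share an
interior vertex. Induction therefore gives, for every good path
$v_0,\dots,v_\ell$,
\begin{equation}\label{eq:product}
 \mu(v_0,v_\ell)\le\prod_{i=1}^{\ell-1}m(v_{i-1},v_i,v_{i+1})=O(1).
\end{equation}

\subsection{The upper bound}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
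Put $e=e(H)$. By \eqref{eq:count}, we may assume that $e=\Omega(n\Delta)$. Let
$W$ be the set of walks $v_0,\dots,v_{k+1}$ in $H$ whose two subwalks of length
$k$ are good.

Such a walk has $\dist(v_1,v_{k+1})=k$, and we claim that
$\dist(v_0,v_{k+1})\ne k$. For $1\le i\le k$ we have
$\dist(v_0,v_i)+\dist(v_i,v_{k+1})=k+1$. A geodesic of length $k$ from $v_0$ to
$v_{k+1}$ would therefore avoid $v_1,\dots,v_k$ and complete a copy of
$C_{2k+1}$. This proves the claim. It follows that, for an edge $uv$ and a
vertex $w$, at most one of the ordered pairs $(u,v)$ and $(v,u)$ begins a walk
in $W$ ending at $w$. Hence
\begin{equation}\label{eq:weights}
 \sum_{W}\frac1{\mu(v_1,v_{k+1})}\le ne.
\end{equation}

Now let $v_0,\dots,v_{k+1}$ be the stationary random walk on $H$, and write $d$
for degree in $H$. A given walk has probability
$(2e\,d(v_1)\cdots d(v_k))^{-1}=O(n^{-1}\Delta^{-k-1})$. By
Lemma~\ref{lem:paths}(i), the walk lies in $W$ with probability $1-o(1)$. Thus
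\eqref{eq:weights} says that
\[
 \E\left[\frac{d(v_1)\cdots d(v_k)}{\mu(v_1,v_{k+1})}\,\middle|\,W\right]
 \le(1+o(1))\frac n2.
\]
Apply Jensen's inequality and \eqref{eq:product}. The variables
$\log(d(v_i)/\Delta)$ and $\log m$ are bounded, so dropping the conditioning
changes their expectations by $o(1)$. By convexity,
$\E\log d(v_i)\ge\log(2e/n)$. We obtain
\begin{equation}\label{eq:entropy}
 k\log\frac{2e}n\le\log\frac n2+(k-1)\,\E\log m(v_0,v_1,v_2)+o(1).
\end{equation}
By Lemma~\ref{lem:paths}(ii), we always have $m\le k$, and $m>1$ requires
$v_1\to v_0$. The latter event has probability exactly $1/2$. Therefore
$\E\log m\le\frac12\log k$, and
\begin{equation}\label{eq:spokes}
 e\le(1+o(1))\,k^{(k-1)/(2k)}(n/2)^{1+1/k}.
\end{equation}
Substitute this into \eqref{eq:count} and let $\epsilon\to0$.
\end{proof}

\subsection{The case of equality}
\begin{proof}[Proof of Theorem~\ref{thm:equality}]
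Apply the preceding argument to $G_n$. Write $o^*(1)$ for a quantity whose upper
limit in absolute value, as $n\to\infty$, tends to zero with $\epsilon$. The
inequalities \eqref{eq:count} and \eqref{eq:spokes} are equalities up to a
factor $1+o^*(1)$. By \eqref{eq:entropy}, we then have
$\E\log m\ge(\frac12-o^*(1))\log k$. Condition on $v_1\to v_0$. This amounts to
choosing a uniform arc $s\to p$ and a uniform neighbor $p'$ of $s$ in $H$, and
we conclude that
\begin{equation}\label{eq:typical}
 m(p,s,p')=k\quad\text{with probability }1-o^*(1).
\end{equation}

In particular, $s\to p'$ with probability $1-o^*(1)$. In terms of outdegrees and
indegrees, this says that $\sum_vd^+(v)d^-(v)/d(v)=o^*(1)e$, where the sum runs
over the nonisolated vertices. Hence $\sum_v\min\{d^+(v),d^-(v)\}=o^*(1)e$. Put
$B=\{v:d^+(v)>d^-(v)\}$. All but $o^*(1)e$ arcs go from $B$ to its complement.

For an arc $s\to p$, let $Q(s,p)$ be the vertex set of the component of
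$\Lambda_p$ containing $s$. Suppose that $m(p,s,p')=k$, and let $Q$ be the set
of midpoints. We claim that $Q(s,p)\subseteq Q$. Otherwise $\Lambda_p$ has an
edge $tt'$ with $t\in Q$ and $t'\notin Q$. Since $Q$ has at least $2k$ common
neighbors, including $p$, some $2k$-cycle contains $tp$ and avoids $t'$.
Replacing $tp$ by $t,t',p$ gives $C_{2k+1}$. This proves the claim, and likewise
$Q(s,p')\subseteq Q$.

Thus all but $o^*(1)e$ arcs belong to components with at most $k$ vertices. For
every component $D$ of a graph $\Lambda_p$, the quantity
$\frac{k-1}2|V(D)|-e(D)$ is nonnegative. These quantities sum to $o^*(1)e$, by
the near equality in \eqref{eq:count}. If $D$ has at most $k$ vertices and is
not $K_k$, its contribution is at least $1/2$. So all but $o^*(1)e$ arcs belong
to components isomorphic to $K_k$.

In the experiment above, each arc occurs as $(s,p')$ with probability at most
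$1/e$. By \eqref{eq:typical} and the claim, we therefore have $Q(s,p)=Q(s,p')$
with probability $1-o^*(1)$. Let $Q_s$ be a most frequent value of $Q(s,p)$
among the arcs leaving $s$. It follows that all but $o^*(1)e$ arcs satisfy
$Q(s,p)=Q_s$.

Keep a component of $\Lambda_p$ if $p\notin B$, the component is a copy of $K_k$
on a set $Q\subseteq B$, and $Q_s=Q$ for every $s\in Q$. The kept components
account for $(1-o^*(1))e$ arcs. The different sets $Q$ that occur are disjoint
from one another and from the pages that occur. Let $F$ be the bipartite graph
joining $Q$ to $p$ for each kept component. Then
$\binom k2e(F)=(c_k-o^*(1))n^{1+1/k}$.

Suppose that $F$ has a cycle of length $2j\le2k$. In $G_n$ we can pass through
any number from $1$ to $k$ of the vertices in each of its $j$ cliques. This
gives cycles of all lengths from $2j$ to $j(k+1)\ge2k+2$, which is impossible.
So $F$ has girth greater than $2k$ and defines a Gy\H{o}ri--Li subgraph of
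$G_n$. Letting $\epsilon\to0$ sufficiently slowly proves the first assertion.

If $F$ has $a$ pages and $b$ cliques, then $a+kb\le n$. Its number of edges and
\eqref{eq:moore} force both $a$ and $kb$ to be $(\frac12+o(1))n$, and force
asymptotic equality in \eqref{eq:moore}. This proves one direction of the second
assertion. The construction gives the other.
\end{proof}

\section{Proof of Lemma~\ref{lem:removal}}\label{sec:removal}
For $k=2$ the lemma is due to Conlon, Fox, Sudakov and Zhao \cite{CFSZ}. Pascadi
\cite{Pascadi} proved a removal lemma for longer odd cycles, but it assumes that
few edges lie between unusually dense pairs of vertex classes. We give a direct
proof that needs no such assumption. It uses spectral partitions, as in
\cite{Pascadi,GHY}, and a pair of nested partitions, as in the strong regularity
lemma \cite{AFKS}.

\begin{proof}[Proof of Lemma~\ref{lem:removal}]
Put $\Delta=Cn^{1/k}$. The edges of a maximal family of edge-disjoint triangles
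meet every triangle. We may therefore suppose, for a contradiction, that there
are at least $2cn\Delta$ edge-disjoint triangles, where $c>0$ is fixed.
Repeatedly delete the triangles through a vertex that lies in fewer than
$c\Delta$ of them. At least $cn\Delta$ triangles remain. Let $J$ be their union,
regarded as a graph on all $n$ vertices, and let $A$ be its adjacency matrix.
The nonzero degrees of $J$ lie between $c\Delta$ and $\Delta$.

\medskip\noindent
\emph{Claim 1.} We have $\tr A^{2k}=O(n^2)$ and $\tr A^{2k+1}=o(n^2\Delta)$.

\begin{proof}[Proof of Claim~1]
Consider an $n$-vertex graph with maximum degree at most $\Delta$ and with $h$
closed walks of length $2k$. Janzer \cite[Lemma~2.2]{Janzer} proved that at most
$32k^{3/2}\Delta^{1/2}n^{1/(2k)}h^{1-1/(2k)}$ of these walks repeat a vertex.
For a $C_{2k}$-free graph, this gives $h=O(n\Delta^k)=O(n^2)$.

Define $J_R$ as in Section~\ref{sec:reduction}, and let $A_R$ be its adjacency
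matrix. Then $A\le8\,\E A_R$ entrywise. The function $(\tr M^{2k})^{1/(2k)}$ is
a norm on symmetric matrices, and it is monotone on entrywise nonnegative ones.
The first estimate follows.

Every closed walk of length $2k+1$ repeats a vertex $v$, at which it splits into
closed walks of lengths $i$ and $2k+1-i$, both less than $2k$. Put
$a_v=A^{2k}(v,v)\le\Delta^{2k-1}$. The spectral decomposition and H\"older's
inequality give $A^i(v,v)\le a_v^{i/(2k)}$ for $i\le2k$. Hence
\[
 \tr A^{2k+1}=O\Bigl(\sum_va_v^{1+1/(2k)}\Bigr)
 =O\bigl(\Delta^{1-1/(2k)}\tr A^{2k}\bigr)=o(n^2\Delta).\qedhere
\]
\end{proof}

For a function $g$ on the vertices and a partition $\cP$, let $g_\cP$ be
obtained by averaging $g$ over each class.

\medskip\noindent
\emph{Claim 2.} For each $\gamma>0$, every partition $\cP$ has a refinement
$\cQ$ with $O(|\cP|)$ classes such that
\begin{equation}\label{eq:accurate}
 |g^{\mathsf T}Ag-g_\cQ^{\mathsf T}Ag_\cQ|\le\gamma n\Delta
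 \quad\text{for all }g\colon V(J)\to[0,1].
\end{equation}

\begin{proof}[Proof of Claim~2]
The eigenvalues of absolute value at most $\gamma\Delta/4$ contribute at most
$\gamma n\Delta/4$ in absolute value to each quadratic form. By Claim~1, there
are only $r=O(1)$ other eigenvalues. Let $f$ be one of the corresponding
orthonormal eigenvectors, and fix $\alpha>0$. Obtain $f'$ by replacing entries of
absolute value greater than $1/(\alpha\sqrt n)$ by zero and rounding the others
to multiples of $\alpha/\sqrt n$. Then $f'$ takes $O(1)$ values and
$\|f-f'\|_1\le2\alpha\sqrt n$.

Refine $\cP$ by the level sets of all these vectors $f'$. For the resulting
partition,
\[
 |\langle f,g-g_\cQ\rangle|=|\langle f-f',g-g_\cQ\rangle|\le2\alpha\sqrt n.
\]
Both $|\langle f,g\rangle|$ and $|\langle f,g_\cQ\rangle|$ are at most
$\sqrt n$. So the large eigenvalues contribute at most $4r\alpha n\Delta$ to the
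difference in \eqref{eq:accurate}. Take $\alpha$ sufficiently small.
\end{proof}

Put $N(y,a)=1$ if $J$ has a walk of length $k$ from $y$ to $a$, and $N(y,a)=0$
otherwise. Let $N_\cP$ be obtained by averaging over the classes of $\cP$ in the
first variable only. Fix a small $\eta>0$. Starting from the trivial partition,
apply Claim~2 repeatedly, each time with $\gamma=c\eta^32^{-|\cP|}/8$. The mean
square of $N_\cP$ lies in $[0,1]$, and a refinement increases it by the mean
square of $N_\cQ-N_\cP$. After boundedly many steps we reach $\cP$ and $\cQ$,
with $|\cP|=O(1)$, satisfying \eqref{eq:accurate} and
\[
 \sum_{y,a}\bigl(N_\cQ(y,a)-N_\cP(y,a)\bigr)^2\le\eta^3n^2/12.
\]

The \emph{type} of $a$ is the set of classes of $\cP$ on which
$N_\cP(\cdot,a)\ge\eta$. Let $U_a$ be the set of vertices with the same type as
$a$. Call $(y,a)$ \emph{exceptional} if one of the following holds:
\begin{enumerate}
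\item[(a)] $N(y,a)=1$ and $N_\cP(y,a)<\eta$;
\item[(b)] $|U_a|<\eta2^{-|\cP|}n$;
\item[(c)] $|N_\cQ(y,a')-N_\cP(y,a')|>\eta/2$ for at least a third of the
vertices $a'\in U_a$.
\end{enumerate}
Each condition holds for at most $\eta n^2$ pairs.

Choose a uniformly random triangle of our family, with a random ordering
$x,y,z$ of its vertices. Take a random walk of length $k-1$ in $J$ from $x$, and
let $a$ be its end. Any given value of $(y,a)$ has probability
$O(A^k(y,a)/n^2)$. By Cauchy--Schwarz and Claim~1, this pair is exceptional with
probability $O(\sqrt\eta)$, where the implied constant is independent of $\eta$.
The same holds for $(z,a)$. Choose $\eta$ so that, with probability at least
$1/2$, neither pair is exceptional.

In that event, at least a third of the vertices $a'\in U_a$ satisfy both
$N_\cQ(y,a')\ge\eta/2$ and $N_\cQ(z,a')\ge\eta/2$. The event occurs for at least
$3cn\Delta$ ordered edges $(y,z)$, so
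\[
 \sum_{a'}\sum_{y,z}N_\cQ(y,a')A(y,z)N_\cQ(z,a')
 \ge3cn\Delta\cdot\frac{\eta2^{-|\cP|}n}{3}\cdot\frac{\eta^2}4
 =2\gamma n^2\Delta.
\]
Apply \eqref{eq:accurate} to $N(\cdot,a')$ for each $a'$. The same sum with $N$
in place of $N_\cQ$ is at least $\gamma n^2\Delta$. It is also at most
$\tr A^{2k+1}$, contrary to Claim~1.
\end{proof}

\section{Proof of Lemma~\ref{lem:orientation}}\label{sec:generic}
We build cycles by gluing many copies of a bounded configuration. The first
subsection gives a way to control the intersections between these copies. It is
an asymptotic form of F\"uredi's intersection semilattice lemma \cite{Furedi}.

\subsection{Generic systems}
Fix a finite set $U$ of \emph{coordinates}. A \emph{system} is a nonempty set
$\cF$ of injective maps $\phi\colon U\to V(G)$, given for each graph in our
sequence. A subsystem is \emph{large} if its proportion in $\cF$ is bounded away
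from zero along a subsequence. For $I\subseteq U$, let $\cl(I)$ be the set of
coordinates $u$ such that $\phi|_I$ determines $\phi(u)$ for $\phi\in\cF$, in
every graph of the sequence. This is a closure operator.

Call $\cF$ \emph{generic} if it has the following properties.
\begin{enumerate}
\item[(G1)] The sets $\{\phi(u):\phi\in\cF\}$, for $u\in U$, are pairwise
disjoint.
\item[(G2)] Whether two coordinates form an edge, a base or an arc does not
depend on $\phi$.
\item[(G3)] Every large subsystem has the same closure operator as $\cF$.
\end{enumerate}
Every system has a generic large subsystem. Indeed, a random coloring of $V(G)$
by $U$ gives (G1), and the pigeonhole principle gives (G2). For (G3), take a
large subsystem maximizing the number of pairs $(I,u)$ with $u\in\cl(I)$.

Let $\phi$ be uniform in a generic system. Then
\begin{equation}\label{eq:fresh}
 \E\max_v\Pr\bigl(\phi(u)=v\bigm|\phi|_I\bigr)=o(1)
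 \qquad\text{whenever }u\notin\cl(I).
\end{equation}
Otherwise the members that take a fixed most likely value, given $\phi|_I$,
would form a large subsystem contradicting (G3). For the same reason, if
$\phi|_I$ leaves only $O(1)$ possibilities for $\phi(u)$ on a large subsystem,
then $u\in\cl(I)$.

\begin{lemma}\label{lem:chain}
Let $I_1,\dots,I_{t-1}$ be closed sets of a generic system, with $t$ fixed. For
large $n$ there are members $\phi_1,\dots,\phi_t$ such that, for $i<j$, we have
$\phi_i(u)=\phi_j(v)$ if and only if $u=v\in I_i\cap\dots\cap I_{j-1}$.
\end{lemma}
\begin{proof}
Choose $\phi_1$ uniformly, and choose $\phi_{h+1}$ uniformly among the members
that agree with $\phi_h$ on $I_h$. Each $\phi_h$ is uniform. The required
equalities hold, and (G1) excludes equality when $u\ne v$. Suppose that $u$ is
missing from one of $I_i,\dots,I_{j-1}$, and let $I_h$ be the last such set.
Then $\phi_j(u)=\phi_{h+1}(u)$. Conditioning on $\phi_1,\dots,\phi_h$ and using
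\eqref{eq:fresh}, we see that this vertex equals $\phi_i(u)$ with probability
$o(1)$. A union bound completes the proof.
\end{proof}

We call these members a \emph{chain over} $I_1,\dots,I_{t-1}$. A pair of
coordinates is \emph{spread} if each of its values is taken by
$O(|\cF|/(n\Delta))$ members. If a set $I$ takes only $o(n\Delta)$ values, then
$\cl(I)$ contains no spread pair.

\subsection{Ladders}
\begin{lemma}\label{lem:ladder}
No generic system in a $C_{2k+1}$-free graph has distinct coordinates $s,t,p,q$
with all of the following properties: $st,sp,tp,sq$ are edges; the pairs
$(s,p),(s,q),(t,p)$ are spread; and each of $(s,t)$ and $(p,q)$ takes
$o(n\Delta)$ values.
\end{lemma}
\begin{proof}
These properties imply $p,q\notin\cl(s,t)$ and $s,t\notin\cl(p,q)$. Take a long
chain over $\cl(s,t)$ and $\cl(p,q)$ alternately. It gives distinct vertices
$s_i,t_i,p_i,q_i$ such that $s_it_i$ is an edge, $q_{i+1}$ is adjacent to
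$s_i,s_{i+1}$, and $p_{i+1}$ is adjacent to $s_i,s_{i+1},t_i,t_{i+1}$.

For $j\ge1$, the paths $s_1q_2s_2\cdots q_js_j$ and $t_1p_2t_2\cdots p_jt_j$,
together with the edge $s_1t_1$, form a path of length $4j-3$ from $s_j$ to
$t_j$. Closing it by $s_jp_{j+1}t_j$ gives a cycle of length $4j-1$. Closing it
by $s_jq_{j+1}s_{j+1}p_{j+1}t_j$ gives one of length $4j+1$. Thus $C_{2k+1}$
occurs.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:orientation}]
Suppose that $\Omega(n\Delta)$ spokes $sp$ have both orientations. For each,
choose a triangle with base $st$ and page $p$, and a triangle with base $pq$ and
page $s$. We have $t\ne q$, since $st$ is a base and $sq$ is a spoke. By (S2),
each of the spokes $sp,sq,tp$ leaves $O(1)$ possibilities for the quadruple, so
these pairs are spread. By (S1), the pairs $(s,t)$ and $(p,q)$ take
$o(n\Delta)$ values. A generic large subsystem contradicts
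Lemma~\ref{lem:ladder}.
\end{proof}

\section{Proof of Lemma~\ref{lem:paths}}\label{sec:paths}
For each spoke, fix a triangle of $\cT$ containing it, and call the third vertex
its \emph{apex}. If $s\to p$ has apex $t$, then $st$ is a base and $t\to p$. We
can replace $sp$ by the path $s,t,p$, or by $s,p',t,p$, where $p'$ is another
common neighbor of $s$ and $t$. Condition (S1) lets us choose the vertices $p'$
greedily. This proves the following \emph{stretching rule}:
\begin{quote}
No cycle with length between $2k+1-2j$ and $2k$ contains $j$ spokes whose apexes
are distinct and lie off the cycle.
\end{quote}
In particular, $H$ is $K_{k+1,k+1}$-free, since such a subgraph has a $2k$-cycle
containing a given edge and avoiding its apex.

\subsection{The induction}
We define good pairs by induction on their distance $\ell$, in the manner of the
admissible and good paths of \cite{CJL}. The good pairs at distance one are the
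spokes. Let $2\le\ell\le k$, and assume the lemma, and hence
\eqref{eq:product}, for smaller distances.

A path $v_0,\dots,v_\ell$ in $H$ is a \emph{candidate} if it satisfies the
following conditions.
\begin{enumerate}
\item[(C1)] Its proper subpaths are good. If $\ell=2$, its ends are nonadjacent
in $G$.
\item[(C2)] Let $1\le j\le\ell-2$, and let $\tau$ be the apex of $v_jv_{j+1}$.
If $v_{j+1}\to v_j$, then $v_0,\dots,v_j,\tau$ is a good path. If
$v_j\to v_{j+1}$, then $\tau,v_{j+1},\dots,v_\ell$ is a good path.
\end{enumerate}
This definition is invariant under reversal. All but $o(n\Delta^\ell)$ walks of
length $\ell$ in $\Gamma$ are candidates. For (C1), this follows from the
induction hypothesis and (S2). For (C2), the spoke $v_j\tau$ in the first case
leaves fewer than $L$ choices for $v_{j+1}$. So each walk
$v_0,\dots,v_j,\tau$ that is not good accounts for $O(\Delta^{\ell-j-1})$
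failures. The second case is symmetric.

Call a pair \emph{bad} if the candidates joining it violate the conclusion of
(ii), when $\ell=2$, or of (iii), when $\ell\ge3$. We shall prove that
\begin{equation}\label{eq:bad}
 \text{only $o(n\Delta^\ell)$ candidates join bad pairs.}
\end{equation}
This completes the induction, as follows. By \eqref{eq:product}, each candidate
shares an interior vertex with only $O(1)$ candidates having the same ends. A
pair that is not bad therefore has $O(1)$ candidates. Declare it good if it is
joined by a candidate, by no shorter walk in $\Gamma$, and by no walk of length
$\ell$ in $\Gamma$ other than candidates. The last two requirements exclude
$o(n\Delta^\ell)$ pairs, and hence $o(n\Delta^\ell)$ candidates. Properties
(i)--(iii) follow.

Suppose that \eqref{eq:bad} fails. We form $\Omega(n\Delta^\ell)$
\emph{bundles}, each consisting of internally disjoint candidates with common
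ends $a,z$. No candidate is used twice.
\begin{itemize}
\item If $\ell\ge3$, take a maximal matching of internally disjoint candidates
for each bad pair. It is nonempty and leaves $O(1)$ candidates unused, so it
uses a positive proportion of them.
\item If $\ell=2$, split the candidates of a bad pair into groups of $k+1$ when
there are more than $k$, ignoring any remainder. Otherwise put all its
candidates in one bundle.
\end{itemize}
Add to each bundle the apexes of its edges. Keep a positive proportion of the
bundles with the same number of paths and the same coincidences among the named
vertices, and pass to a generic large subsystem $\cF$. We use the names of the
vertices for its coordinates.

A member of $\cF$ is determined by any one of its paths. By
\eqref{eq:product}, two distinct coordinates on one of these paths form a spread
pair, unless they are $a$ and $z$.

\subsection{Twins}
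Let $x,y$ be the neighbors of $z$ on two paths of the bundle. Put
$I_x=\cl(a,x)$ and $I_y=\cl(a,y)$. By \eqref{eq:product}, the set $I_x$ contains
the path from $a$ to $x$. It does not contain $z$, since $(a,x)$ takes at most
$n\Delta^{\ell-1}$ values. The same holds for $I_y$. Call $x,y$ \emph{twins} if
$\cl(x)=\cl(y)$. In that case $(x,y)$ takes at most $n$ values.

\medskip\noindent
\emph{Claim 3.} If $y\in I_x$ or $x\in I_y$, then $x$ and $y$ are twins.

\begin{proof}[Proof of Claim~3]
Suppose that $y\in I_x$. For a small constant $\eta>0$, at least half the
members share their value of $(a,x)$ with at least $\eta\Delta$ members. Members
with the same value of $(a,x)$ agree at $y$ and differ at $z$. Thus, on a large
subsystem, $\phi(x)$ and $\phi(y)$ have at least $\eta\Delta$ common neighbors
in $H$. The graph $H$ is $K_{k+1,k+1}$-free and has maximum degree at most
$\Delta$. By the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}, each vertex
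has this many common neighbors with only $O(1)$ other vertices. Hence
$y\in\cl(x)$ and $x\in\cl(y)$.
\end{proof}

If $x,y$ are not twins, take a chain $\phi_1,\dots,\phi_t$ over
$I_y,I_x,I_y,\dots$. All its members agree at $a$. By Claim~3 and
Lemma~\ref{lem:chain},
\begin{equation}\label{eq:zigzag}
 \phi_1(x),\ \phi_1(z),\ \phi_1(y)=\phi_2(y),\ \phi_2(z),\
 \phi_2(x)=\phi_3(x),\ \dots
\end{equation}
is a path of length $2t$.

\subsection{Paths of length two}
Let $\ell=2$. Suppose first that two midpoints $x,y$ are not twins. Every copy
of $x$ or $y$ in \eqref{eq:zigzag} is adjacent to $\phi_1(a)$. If $xy$ is an
edge of $G$, these copies form an arbitrarily long path in the neighborhood of
$\phi_1(a)$, which is impossible. Otherwise the apex of $xz$ is not $y$, and by
(C1) it is not $a$. Take $t=k-1$ and close \eqref{eq:zigzag} through
$\phi_1(a)$. By (G1), the apex of its first edge lies off the resulting
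$2k$-cycle. This contradicts the stretching rule.

So all midpoints lie in $\cl(x)$, while $z\notin\cl(x)$. By \eqref{eq:fresh},
the midpoints of almost every member have at least $2k$ common neighbors in $H$.
Since $H$ is $K_{k+1,k+1}$-free, there are at most $k$ midpoints in a bundle.
The bundle thus contains all candidates of its bad pair. For the pair to be bad,
some midpoint $x$ must fail to be a source.

By symmetry, assume that $z\to x$. Let $\tau$ be the apex of this spoke, and let
$y$ be another midpoint. Then $\tau\ne y$, because $z\tau$ is a base. The pairs
$(z,x)$ and $(z,y)$ are spread. So is $(\tau,x)$, since this spoke leaves fewer
than $L$ choices for $z$. Each of $(z,\tau)$ and $(x,y)$ takes $o(n\Delta)$
values. This contradicts Lemma~\ref{lem:ladder} with
$(s,t,p,q)=(z,\tau,x,y)$.

\subsection{Longer paths}
Let $\ell\ge3$. Write the two paths as $P=v_0,\dots,v_\ell$ and
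$P'=v'_0,\dots,v'_\ell$, both starting at $a$ and ending at $z$. Call an edge of
either path \emph{inner} if it contains neither $a$ nor $z$.

\medskip\noindent
\emph{Claim 4.} There are at least $\max\{2,\ell-2\}$ inner edges whose apexes
are distinct and lie outside $P\cup P'$.

\begin{proof}[Proof of Claim~4]
Let $\tau$ be the apex of an inner edge $v_jv_{j+1}$. We first show that
$\tau\notin P\cup P'$. The proper subpaths of $P$ and $P'$ are geodesics, and
$\tau$ is adjacent in $\Gamma$ to $v_j$ and $v_{j+1}$. So the only possibilities
on $P\cup P'$ are $v'_j$ and $v'_{j+1}$. By reversal, assume that $\tau=v'_j$.
The good pair $a,v_{j+1}$ then has two internally disjoint geodesics, through
$v_j$ and through $v'_j$. By (ii) and (iii), we have $j=1$ and $v'_1\to v_2$.
Now the good pair $v'_1,z$ has two internally disjoint geodesics, through $v_2$
and through $v'_2$. Hence $\ell=3$ and $v_2\to v'_1$, contrary to (S3).

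Next suppose that $\tau$ is also the apex of an inner edge $v'_iv'_{i+1}$. By
symmetry, assume that $j\le i$. If $j<i$, the walk
$v_0,\dots,v_j,\tau,v'_{i+1}$ has length at most $i+1$. It is therefore a
geodesic between the good pair $a,v'_{i+1}$, and it is internally disjoint from
$v'_0,\dots,v'_{i+1}$. Since $i+1\ge3$, this contradicts (iii).

If $j=i$, assume by reversal that $v_{j+1}\to v_j$. Then $\tau\to v_j$. By (C2),
the path $v_0,\dots,v_j,\tau$ is good. The path $v'_0,\dots,v'_j,\tau$ is a
second geodesic between its ends, and the two are internally disjoint. By (ii)
and (iii), we have $j=1$ and $v_1\to\tau$, again contrary to (S3).

Thus inner edges on different paths have different apexes. The inner edges of
one path form a geodesic, so at most two of them have the same apex. This gives
at least $2\lceil(\ell-2)/2\rceil$ distinct apexes.
\end{proof}

We finish by finding a cycle that contains a copy of each inner edge and uses
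only coordinates of $P\cup P'$. By (G1), the apexes supplied by Claim~4 are then
distinct vertices off that cycle.

Suppose that $x=v_{\ell-1}$ and $y=v'_{\ell-1}$ are not twins. For odd $t$, the
path \eqref{eq:zigzag} ends at $\phi_t(y)$. Close it using the path from $x$ to
$a$ in $\phi_1$ and the path from $y$ to $a$ in $\phi_t$. The resulting cycle
has length $2(\ell-1)+2t$. For a suitable odd $t$ this is $2k-2$ or $2k$, which
contradicts the stretching rule with $j=2$.

Hence $x,y$ are twins. By reversal, so are $v_1,v'_1$. Put $Y=\cl(x,y)$ and
$Y'=\cl(v_1,v'_1)$. Neither set contains a spread pair. Therefore $Y$ contains
no $v_j$ or $v'_j$ with $j\le\ell-2$, and $Y'$ contains none with $j\ge2$.

Take a chain $\phi_1,\dots,\phi_t$ over $Y,Y',Y,\dots$. By
Lemma~\ref{lem:chain}, the copies of $v_1,\dots,v_{\ell-1}$ join up into a path
of length $t(\ell-2)$. The copies of $v'_1,\dots,v'_{\ell-1}$ form a second such
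path, disjoint from the first. Join their initial vertices through $\phi_1(a)$.
Join their final vertices through $\phi_t(z)$ if $t$ is odd, and through
$\phi_t(a)$ if $t$ is even. In the latter case $\phi_t(a)\ne\phi_1(a)$, because
$a\notin Y$.

This gives a cycle of length $4+2t(\ell-2)$ for each fixed $t\ge1$. The first of
these lengths is $2\ell\le2k$, so one of them lies between $2k+1-2(\ell-2)$ and
$2k$. This contradicts the stretching rule with $j=\ell-2$. We have proved
\eqref{eq:bad}, and with it Lemma~\ref{lem:paths}.\qed

\end{document}
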